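\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\X}{\widehat X}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\x}{\underline{x}}
\newcommand{\w}{\mathbf w}
\newcommand{\m}{\mathbf m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Floor diagrams relative to a cubic]{Floor diagrams relative to a cubic, and Severi degrees of anticanonical rational surfaces}
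\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a floor diagram formula for complex curves of any genus in the plane blown up at any number of very general points of a smooth cubic, with arbitrary tangency conditions along the cubic. The formula is a finite sum and involves no recursion. It applies in one stroke to all Del Pezzo blow-ups of the plane and to the blow-up at nine very general points. The main step is a closed formula for the rational floors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the following question: ``How many plane curves of given degree and genus have prescribed multiple points and prescribed tangencies along a smooth curve $E$, and pass through the right number of general points?''

When $E$ is a conic, Brugall\'e answered it by a sum over floor diagrams \cite[Theorem 3.6]{Br}. Only five general points lie on a conic. To reach the blow-up $X_n$ of $\CP^2$ at $n=6,7,8$ general points, he therefore needed three further degenerations \cite[Theorems 4.1, 6.6 and 7.2]{Br}. The last one leaves a point off the conic, and relies on a recursion of Shoval and Shustin in place of floor diagrams.

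\medskip
Our goal is to replace the conic by a smooth cubic. This is the largest degree for which $-(K_{\CP^2}+E)$ is nef. Let $\X_n$ be the blow-up of $\CP^2$ at $n$ very general points of $E$. Theorem \ref{thm:main} expresses the Gromov--Witten invariants of $\X_n$ relative to $E$ as a finite sum of explicit multiplicities, \emph{for all $n$, all genera and all tangency conditions}. Apart from some cases with at most two contact points, these invariants are actual numbers of irreducible curves (Proposition \ref{prop:enum}).

Nine points always lie on a cubic. A single formula thus replaces the three theorems quoted above and also covers $X_9$. It goes on to give Severi degrees in every genus on surfaces with arbitrarily negative $K^2$ (Corollary \ref{cor:severi}). These surfaces are not covered by the computation of absolute Gromov--Witten invariants, which for $n\ge 10$ also count curves containing $E$.

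Our results concern complex curves. We do not extend the real part of \cite{Br}, and we do not treat curves $E$ of degree at least $4$.

\medskip
Section \ref{sec:enum} sets up the enumerative problem and contains the local computations. The diagrams are defined in Section \ref{sec:FD}, where Theorems \ref{thm:rat} and \ref{thm:main} are stated and tested on known numbers. Section \ref{sec:abs} applies them to Severi degrees. Both theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:conc} lists what remains open.

\subsection{Floor diagrams and the rational floors}
We degenerate $\X_n$ into itself and a chain of ruled surfaces over $E$, with one point condition in each ruled surface. For a conic, the pieces of a limit curve that remain in the blown-up plane are lines and exceptional curves. For a cubic they are rational curves of every degree, with arbitrary tangencies to $E$. They carry no point condition, so the degeneration cannot break them any further. Counting these \emph{rational floors} is the main difficulty.

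We do this in two steps. Configurations of points that carry a rational curve of anticanonical degree zero define a divisor in the configuration space of $\CP^2$. This divisor is $SL_3$-invariant, which allows us to move the points from the cubic to a line, at the price of working equivariantly. The line then has very negative self-intersection. We show that one part of its equivariant theory is polynomial in the self-intersection. That part can be computed by floor diagrams when the self-intersection is positive, and then extrapolated.

\subsection{Related works}
Recursions relative to a line or a conic are due to Caporaso and Harris \cite{CH}, Vakil \cite{Va}, and Shoval and Shustin \cite{SS}. Floor diagrams were introduced by Brugall\'e and Mikhalkin \cite{BM}. Those relative to a conic were refined with Hodge classes by Arg\"uz and Bousseau \cite{AB} and by Ding and Hu \cite{DH}.

Rational curves with prescribed contacts to a cubic were counted by Gathmann \cite{Ga} for one contact point, and by Cadman and Chen \cite{CC} in general, by means of a recursion. Maulik and Pandharipande \cite{MP} give an algorithm which determines any relative Gromov--Witten theory from absolute descendant invariants. The absolute invariants of $X_n$ satisfy recursions for all $n$, found by G\"ottsche and Pandharipande \cite{GP} in genus $0$ and by Parker \cite{Pa} in any genus.

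Floor diagrams over an elliptic curve are due to Blomme \cite{Bl}; see also Blomme and Carocci \cite{BC}. The multiplicities of edges and of elliptic floors below come from their work, and Section \ref{sec:deg} follows their method. As far as we know, the formula for rational floors is new, and with it the closed formula of Theorem \ref{thm:main}.

Section \ref{sec:hirz} uses the operator formalism of Cooper and Pandharipande \cite{CP}, and its differential equation is a variant of the rubber calculus of \cite{MP}. The device of taking the constant term of an eventually polynomial graph sum is familiar from Pixton's formula \cite{JPPZ}.

\subsection{Conventions and notations}
\subsubsection{}
We fix a smooth cubic $E$ with an origin. The $n$ blown-up points are very general in the sense that the restriction $\mathrm{Pic}(\X_n)\to\mathrm{Pic}(E)$ is injective. The strict transform of the cubic, again written $E$, is anticanonical. Classes are written $d=bD-\sum m_iE_i$, where $D$ is the class of a line and the $E_i$ are the exceptional curves.

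\subsubsection{}
For a finitely supported sequence $\alpha=(\alpha_i)_{i\ge1}$ of non-negative integers, we put $|\alpha|=\sum\alpha_i$, $I\alpha=\sum i\alpha_i$ and $I^\alpha=\prod i^{\alpha_i}$. The elementary symmetric functions and the power sums are $e_m$ and $p_w$, with $e_m=0$ for $m<0$. We put $e_\m=\prod e_{m_i}$ and $p_\w=\prod p_{w_j}$. The coefficient of $x^c$ in $f$ is $[x^c]f$, and $\sigma(a)$ is the sum of the divisors of $a$. In a weighted oriented graph, $\dv(v)$ is the total weight entering $v$ minus the total weight leaving it.

\subsubsection{}
Relative stable maps are those of Li \cite{Li}, with connected domain and non-zero class. Their contact points with the divisor are labelled and are called \emph{ends}. The contact orders are called \emph{weights}.

We use Li's degeneration formula \cite{Li}, also in its equivariant form. It expresses an invariant as a sum over the ways of splitting the curve into connected \emph{pieces}. The virtual classes of the pieces are intersected along the diagonals of the double locus. Each node of weight $w$ contributes a factor $w$, and one divides by the number of automorphisms of the splitting.

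We also use the multiple cover formula of \cite{BP}; see \cite[Proposition 5.2]{GPS}. If a $(-1)$-curve meets the divisor transversely in one point, its covers of genus $0$ with a single end, of weight $w$, contribute
\begin{equation}\label{eq:cover}
\frac{(-1)^{w-1}}{w^2}.
\end{equation}

\section{Enumeration of curves}\label{sec:enum}

\subsection{Relative invariants of $\X_n$}
Fix $g\ge0$, a class $d$ with $d\cdot D\ge1$, and sequences $\alpha,\beta$ with $I\alpha+I\beta=d\cdot E$ and $\beta\ne0$. Put
$$\ell=|\alpha|+|\beta|,\qquad r=g-1+|\beta|.$$
The space of relative stable maps to $(\X_n,E)$ of genus $g$ and class $d$, with $\alpha_i+\beta_i$ ends of weight $i$, has virtual dimension $g-1+\ell$. Choose a general set $\x^\circ$ of $r$ points of $\X_n$, and a general set $\x_E$ of $|\alpha|$ points of $E$. We require the curve to pass through $\x^\circ$, and for each $i$ we fix $\alpha_i$ ends of weight $i$ at assigned points of $\x_E$. The resulting virtual count, divided by $\prod\beta_i!$, is denoted by $GW^{\alpha,\beta}_{\X_n}(d,g)$.

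The positions $q_j\in E$ of the ends satisfy \emph{Abel's relation}
\begin{equation}\label{eq:abel}
\textstyle\sum_j w_jq_j\sim d|_E .
\end{equation}
This is why we assume $\beta\neq 0$: otherwise there is no curve.

Let $\N$ be the ruled surface $\mathbb P(N_{E/\X_n}\oplus\mathcal O_E)$, taken relative to its two natural sections. A map to $\N$, or to a chain of copies of $\N$, obeys a similar relation. The weights on the inner section are counted negatively, and the right-hand side is $aE|_E$, where $a$ is the degree over $E$.

\begin{prop}\label{prop:enum}
Assume that one of the following holds:
\begin{enumerate}
\item $\ell\ge2$, and the two weights are coprime if $(g,\ell)=(0,2)$;
\item $d\cdot E=1$ and $g\ge1$.
\end{enumerate}
Then $GW^{\alpha,\beta}_{\X_n}(d,g)$ is the number of integral curves of class $d$ and geometric genus $g$ which pass through $\x^\circ$ and whose branches have the prescribed contacts with $E$.
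\end{prop}

\begin{proof}
We first recall some deformation theory \cite[Section 2]{CH}, \cite[Section 3]{Va}. Let $V$ be an irreducible family of distinct integral curves, other than $E$, of geometric genus $\gamma$ and with $\lambda$ branches along $E$ of given contact orders. We have $\lambda\ge1$, since no non-zero class is trivial on $E$. Let $f:C\to\X_n$ normalize a general member, and let $q$ be the reduced divisor $f^{-1}(E)$. The cokernel $N$ of $T_C(-q)\to f^*T_{\X_n}(-\log E)$ has determinant $\omega_C(q)$ and has no torsion along $q$. The tangent space of $V$ injects into $H^0(N/\text{torsion})$. This has two consequences.
\begin{itemize}
\item[(a)] We have $\dim V\le\gamma-1+\lambda$, and $\dim V\le\gamma$ if the contact points do not move.
\item[(b)] If $\dim V=\gamma-1+\lambda>0$, then $N=\omega_C(q)$, because $|\omega_C(q)|$ has no base point outside $q$. In particular $H^1(N)=0$.
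\end{itemize}

Now take an irreducible family of relative stable maps of constant combinatorial type which meets general constraints. The image curve, together with the positions of the ends, depends on at least $r+|\alpha|=g-1+\ell$ parameters.

Suppose that the target is expanded. Let $G$ be the following graph. Its vertices are the connected components $A$ of the part of the curve lying in $\X_n$, and the connected components $Z$ of the remaining part. Its edges are the nodes joining them. Each edge and each end has a position in $E$. If $Z$ lies over a point of $E$, then it has at least one edge and one end, and all of them have the same position. Otherwise its arithmetic genus $g_Z$ is positive.

Cut $b_1(G)$ edges so as to get a tree, and take one end as a root. Call \emph{basic} the positions of the cut edges and of the other $\ell-1$ ends. At each vertex, the position of the edge or end leading to the root is determined by the other positions at that vertex, up to finitely many choices. Indeed, either all these positions agree or they satisfy Abel's relation. So the basic positions determine all positions, up to finitely many choices. By (a), the number of parameters is at most
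$$\sum_A g_A+b_1(G)+\ell-1=g-1+\ell-\sum_Zg_Z.$$
Hence every $Z$ has genus $0$ and lies over a point. Moreover the basic positions are independent, whatever the choice of the cuts and of the root.

We claim that each $Z$ has exactly one end and one edge. This is clear if $d\cdot E=1$, so let $\ell\ge2$. If $\ell\ge3$, two ends on $Z$ contradict independence, as one sees by taking a third end as the root. If $\ell=2$, their common position would be constant by \eqref{eq:abel}. So $Z$ has one end. Take another end as the root. By independence, no edge of $Z$ is cut. If $Z$ had two edges, the one leading away from the root would determine the position of the end of $Z$ from other basic positions. This proves the claim. Each $Z$ is therefore a chain of totally ramified covers of fibers, which contradicts stability.

So the target is not expanded. Summing (a) over the components which are not contracted, we see that there is only one of them, and that its image has $\gamma=g$ and $\lambda=\ell$. By stability the domain is smooth. If $\delta$ is the degree of the map onto its image, the Riemann--Hurwitz formula gives $2g-2+\ell\ge\delta(2g-2+\ell)$. Thus $\delta=1$ unless $(g,\ell)=(0,2)$, and in that case $\delta$ divides both weights. By (b), the moduli space is smooth of the expected dimension at all the solutions. By generic smoothness each of them counts once.
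\end{proof}

\subsection{Rational curves in $\X_n$}
The \emph{evaluation class} of a space of relative stable maps with $\ell$ ends is the push-forward to $E^\ell$ of its virtual class, after imposing the point conditions. For $\w\in(\Z\setminus0)^\ell$, let $\theta_\w$ be the homology class of a fiber of the map $E^\ell\to E$ given by $(q_j)\mapsto\sum w_jq_j$. The components of a fiber are translates of each other. So every cycle of dimension $\ell-1$ supported on a fiber is homologous to a rational multiple of $\theta_\w$.

Consider maps to $(\X_n,E)$ with $\ell\ge 1$ ends and no point condition. By \eqref{eq:abel}, their evaluation class vanishes in positive genus. In genus $0$ it has the form
$$R(d,\w)\,\theta_\w,\qquad R(d,\w)\in\Q .$$
Thus $w_1^2R(d,\w)$ is the virtual number of rational curves with all ends fixed except the first. For $b\ge1$, define a linear form $R_b$ on symmetric functions of degree $3b$ by $R_b(p_\w)=R(bD,\w)$, the right-hand side being taken in $\CP^2$.

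\begin{lemma}\label{lem:blow}
If $d=bD-\sum m_iE_i$ with $b\ge1$, then $R(d,\w)=R_b(e_\m p_\w)$.
\end{lemma}
\begin{proof}
Degenerate $\X_n$ into the union of $\CP^2$ and of a ruled surface over $E$ blown up at $n$ points of its outer section. Let $F$ be the class of a fiber. A piece of genus $0$ in the second component lies in a fiber. If it has $\lambda$ ends, its evaluation class has dimension $\lambda-1$. This class is supported on the small diagonal, and even on a point unless the class of the piece is a multiple of $F$. Since the whole curve is connected and $b\ge1$, two kinds of pieces remain.

The first are the totally ramified covers of a fiber. They have class $\frac1w[\text{diagonal}]$, and only prolong an end. The second are the covers of degree $k$ of a curve $F-E_i$, with one end. By \eqref{eq:cover}, such a piece fixes one end of the plane curve and contributes $(-1)^{k-1}/k$. Hence
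$$\sum_\m t^\m R\Big(bD-\sum m_iE_i,\w\Big)=R_b\Big(p_\w\prod_{i}\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}t_i^kp_k\Big),$$
where only terms of degree $3b$ are kept on the right. The $i$-th exponential is $\sum_m t_i^me_m$.
\end{proof}

\subsection{Relative invariants of $\N$}
The next computation is that of \cite{Bl,BC}. We include the short proof.

\begin{lemma}\label{lem:tube}
Consider maps to $\N$ with $\ell\geq1$ ends and at most one point condition. The non-zero evaluation classes are the following:
\begin{enumerate}
\item covers of a fiber of genus $0$ with two ends of weight $w$, which give $\frac1w[\mathrm{diagonal}]$ without a point condition and $[\mathrm{point}]$ with one;
\item curves of genus $1$ and degree $a\ge1$ over $E$ through one point, which give $a^{\ell-1}\sigma(a)\,\theta_\w$, where $\w$ lists the signed weights.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\varepsilon\in\{0,1\}$ point conditions, the class has dimension $g-1+\ell-\varepsilon$. If $a=0$, then $\ell\ge2$ and the support has dimension at most $1-\varepsilon$. This leaves only case (1). If $a\ge1$, then $g\ge1$ and the support has dimension at most $\ell-1$. Hence $g=\varepsilon=1$, and the class is a multiple of $\theta_\w$.

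To find the multiple, fix all ends but the first at general points. The bundle $E|_E$ is not torsion, so Abel's relation shows that the ends and the marked point lie over distinct points of $E$. By stability the domain has no rational component. It is therefore an unramified cover $C\to E$, pointed by the marked point, and there are $\sigma(a)$ such covers. The fixed ends lift to $C$ in $a^{\ell-1}$ ways. Abel's relation on $C$ leaves $w_1^2$ choices for the first end. The map to $\N$ is then a meromorphic section with given divisor and given value at one point, so it is unique. All these solutions are reduced and have no automorphism.
\end{proof}

\section{Floor diagrams relative to a cubic}\label{sec:FD}

\subsection{Folded trees}
\begin{defi}
A \emph{folded tree} $T$ of degree $b$ consists of:
\begin{itemize}
\item a tree on the vertices $1,\dots,b$, with positive integer weights $w(e)$, each edge being oriented from its smaller vertex $e^-$ to its larger vertex $e^+$;
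\item non-negative integers $\nu_1,\dots,\nu_b$;
\item an integer $0\le j\le b$, called the \emph{fold}.
\end{itemize}
Its \emph{volume} is the rational number
$$\vol(T)=(-1)^{b-j}\int_{\Delta_{b,j}}\prod_{v=1}^b\exp(-h_v)\frac{h_v^{\nu_v}}{\nu_v!}\ \prod_e(h_{e^+}-h_{e^-})\ dh,$$
where $\Delta_{b,j}=\{0<h_1<\dots<h_j\}\times\{h_{j+1}>\dots>h_b>0\}$.
\end{defi}

Given an integer $N\ge0$, define $c(T,N)\in\Z^b$ by
$$c_v=1+N-\nu_v-\dv(v)\quad\text{if }v\le j,\qquad c_v=1-\nu_v-\dv(v)\quad\text{if }v>j.$$
For a symmetric function $f$ of degree $3b$, put
$$S_N(f)=\sum_T\vol(T)\prod_ew(e)^2\cdot[x^{c(T,N)}]f(x_1,\dots,x_b),$$
where $T$ ranges over folded trees of degree $b$. The sum is finite, because the conditions $c_v\ge0$, read from $v=b$ downwards, bound all the $w(e)$ and $\nu_v$. Finally, put
\begin{equation}\label{eq:rho}
\rho_b(f)=\frac1{b^2}\sum_{i=1}^{2b-1}(-1)^{i-1}\binom{2b-1}{i}S_{3bi}(f).
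\end{equation}

\begin{thm}\label{thm:rat}
For $N\ge3b$, the sum $S_N(f)$ is a polynomial in $N$ of degree at most $2b-2$, with constant term $b^2R_b(f)$. Consequently $R_b=\rho_b$.
\end{thm}

\begin{exa}\label{ex:rho}
For $b=1$ only the tree with $j=1$ and $\nu_1=N-2$ contributes, and $\rho_1(f)=f(1)$. For $b=2$ one finds
$$\begin{array}{c|c|c|c|c}
f&e_1^6&e_1^4e_2&e_1^2e_2^2&e_2^3\\\hline
S_N(f)&4(N+1)(N+2)+(N-4)&N(N+1)&\frac14N(N-1)&\frac1{16}(N-1)(N-2)\\
\rho_2(f)&1&0&0&\frac1{32}
\end{array}$$
The term $N-4$ comes from a tree with $j=1$, and everything else from trees with $j=2$. In two variables we have $p_6=e_1^6-6e_1^4e_2+9e_1^2e_2^2-2e_2^3$, so $\rho_2(p_6)=\frac{15}{16}$. This gives the known invariant $36\cdot\frac{15}{16}=\frac{135}4$ for conics meeting $E$ at a single point \cite{Ga}.
\end{exa}

\subsection{Floor diagrams}
\begin{defi}
A \emph{floor diagram} $\D$ is a connected weighted oriented graph without oriented cycles, in which unbounded edges are allowed. Its vertices are called \emph{floors}. Its unbounded edges are called \emph{ends}, and are oriented towards their floor. Each floor $v$ is declared \emph{rational} or \emph{elliptic}, and carries a class $d_v=b_vD-\sum m_{v,i}E_i$ with $b_v\ge1$ and $m_{v,i}\ge0$. We require that:
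\begin{itemize}
\item $\dv(v)=d_v\cdot E$ for every floor;
\item no edge leaves a rational floor;
\item for an elliptic floor, $b_v=3a_v$ with $a_v\in\Z$, and $m_{v,i}\le a_v$ for all $i$.
\end{itemize}
The \emph{class} of $\D$ is $\sum d_v$. Its \emph{genus} is $b_1(\D)$ plus the number of elliptic floors.
\end{defi}

\begin{defi}\label{def:mark}
Let $\D$ have genus $g$ and $\alpha_i+\beta_i$ ends of weight $i$ for each $i$. A \emph{marking} of type $(\alpha,\beta)$ consists of:
\begin{enumerate}
\item an injection of $\x_E$ into the set of ends which respects the assigned weights; the ends in its image are called \emph{fixed};
\item an injection $\iota$ of $\{1,\dots,r\}$ into the set of elliptic floors and non-fixed edges, whose image contains all elliptic floors, and such that $i<i'$ whenever an oriented path leads from $\iota(i)$ to a different element $\iota(i')$.
\end{enumerate}
The edges which are neither fixed nor in the image of $\iota$ are called \emph{loose}. We require in addition that
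\begin{enumerate}
\item[(3)] in the graph formed by all floors and all loose edges, each connected component is a tree with exactly one end.
\end{enumerate}
\end{defi}

Marked floor diagrams are taken up to isomorphisms preserving all these data. We write $\Aut(\D)$ for the automorphism group of a marked diagram.

\subsection{Enumeration of complex curves}
Let $\w_v$ list the weights of the $\ell_v$ edges adjacent to a floor $v$, and put $\m_v=(m_{v,i})_i$. Set
$$\mu(v)=\begin{cases}\rho_{b_v}(e_{\m_v}p_{\w_v})&\text{if $v$ is rational,}\\[1ex]
a_v^{\ell_v-1}\sigma(a_v)\displaystyle\prod_{i=1}^n\binom{a_v}{m_{v,i}}&\text{if $v$ is elliptic.}\end{cases}$$
The \emph{multiplicity} of a marked floor diagram of type $(\alpha,\beta)$ is
$$\mu(\D)=\frac{I^\beta}{|\Aut(\D)|}\prod_{e\text{ bounded}}w(e)^2\prod_{e\text{ loose}}w(e)\prod_v\mu(v).$$

\begin{thm}\label{thm:main}
Let $n\ge0$ and $g\ge0$. For any $d\in H_2(\X_n;\Z)$ with $d\cdot D\ge1$, and any $\alpha,\beta$ with $I\alpha+I\beta=d\cdot E$ and $\beta\ne0$, we have
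$$GW^{\alpha,\beta}_{\X_n}(d,g)=\sum\mu(\D),$$
where $\D$ ranges over the marked floor diagrams of class $d$, genus $g$ and type $(\alpha,\beta)$.
\end{thm}

\begin{exa}\label{ex:quartic}
Take plane quartics of genus $1$ transverse to $E$, so that $r=12$. A diagram has an elliptic floor of class $3D$, joined by an edge of weight $w\le3$ to a rational floor of class $D$. The latter carries $3-w$ ends. There are three possibilities for the two loose edges.
$$\begin{array}{l|l}
\text{loose edges}&\text{contribution}\\\hline
\text{one end of each floor}&\sum_w w^2\binom{12}{2-w}=16\\[0.5ex]
\text{the bounded edge and an end of the elliptic floor}&\sum_w w^3\binom{12}{3-w}=189\\[0.5ex]
\text{the bounded edge and an end of the rational floor}&\sum_w w^3\binom{12}{2-w}=20
\end{array}$$
The total is the classical number $225$.

For quintics of genus $1$, the diagrams with a rational floor of class $2D$ contribute $48325+\frac12$, by Example \ref{ex:rho}. Those with two rational floors of class $D$ contribute $38866+\frac12$. The total is the known number $87192$.
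\end{exa}

\section{Severi degrees of $\X_n$}\label{sec:abs}

The \emph{Severi degree} $N_{\X_n}(d,g)$ is the number of integral curves of class $d$ and geometric genus $g$ through $d\cdot E-1+g$ general points. Every integral curve other than $E$ has $d\cdot E\ge1$.

\begin{cor}\label{cor:severi}
Let $n\ge0$, $d\cdot D\ge1$ and $d\cdot E\ge1$, and assume that $(d\cdot E,g)\ne(1,0)$. Then $N_{\X_n}(d,g)=\sum\mu(\D)$, where $\D$ ranges over the marked floor diagrams of class $d$ and genus $g$ whose ends all have weight $1$ and are not fixed.
\end{cor}
\begin{proof}
By statement (a) in the proof of Proposition \ref{prop:enum}, all branches of the counted curves are transverse to $E$. Apply Proposition \ref{prop:enum} and Theorem \ref{thm:main}.
\end{proof}

For $n\le8$ the surface $\X_n$ is a Del Pezzo surface, and these are the invariants computed in \cite{Br}. The sum does not depend on the cubic, so for $n=9$ they are the Severi degrees of the very general surface $X_9$.

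\begin{exa}
Take $n=8$, $d=2E$ and $g=1$. A single elliptic floor with $a_v=2$ and two ends contributes $2\sigma(2)=6$. An elliptic floor and a rational floor, both of class $E$, contribute $\rho_3(e_1^9)$. By Theorem \ref{thm:rat} this is the number $12$ of rational cubics through eight points. We recover the value $18$ of \cite[Section 7.2]{Br}.
\end{exa}

\begin{exa}
Take $n=9$ and $d_k=E_9+kE$, so that $d_k\cdot E=1$. All floors have non-negative divergence, so every diagram is a chain with loose edges of weight $1$. Writing $GW_g(k)$ for the relative invariant, with $GW_0(0)=1$ and $GW_g(0)=0$ for $g>0$, we get
$$\sum_kGW_g(k)\,t^k=\Big(\sum_{a\ge1}a\,\sigma(a)\,t^a\Big)^g\sum_kGW_0(k)\,t^k .$$
This is the dependence on the genus found by Bryan and Leung \cite{BL}.
\end{exa}

\begin{exa}
Take $n=10$, $d=4D-\sum_{i=1}^{10}E_i$ and $g=1$. The diagrams have two floors, as in Example \ref{ex:quartic}. Sorting them by the number of ends of the rational floor gives $N_{\X_{10}}(d,1)=152+68+2=222$. The absolute Gromov--Witten invariant is $225$. The three missing curves are the partial normalizations of the union of $E$ and the line through the two general points.
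\end{exa}

\section{Proof of Theorems \ref{thm:rat} and \ref{thm:main}}\label{sec:proof}

\subsection{Degeneration formula applied to $\X_n$}\label{sec:deg}
We first deduce Theorem \ref{thm:main} from Theorem \ref{thm:rat}. Degenerate $\X_n$ into a chain
$$\X_n\cup\N_r\cup\dots\cup\N_1,$$
where the $\N_i$ are copies of $\N$ and the relative divisor lies in $\N_1$. Send the $i$-th point of $\x^\circ$ to $\N_i$. By Section \ref{sec:enum}, the pieces which contribute to Li's formula are the rational pieces in $\X_n$, the covers of fibers, and the pieces of genus $1$ through a point.

Regard the maximal chains of covers of fibers as edges, oriented towards $\X_n$. Chains of length zero are allowed. Regard the other pieces as vertices. An edge has a single position in $E$, so it carries at most one condition from $\x^\circ\sqcup\x_E$. The factors $w$ of the nodes and the factors $\frac1w$ of Lemma \ref{lem:tube} cancel along an edge, except for
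\begin{equation}\label{eq:edge}
\text{one factor $w$ if the edge is bounded, and one factor $w$ if it contains a point of $\x^\circ$.}
\end{equation}

We now remove the pieces in $\X_n$ whose class is a multiple of some $E_i$. Their evaluation class is supported on a point, so they have a single end and are given by \eqref{eq:cover}. The adjacent edge has a fixed position, so it carries no condition. Since $d\cdot D\ge1$, it comes from a piece $v$ of genus $1$, say of degree $a$. By Lemma \ref{lem:tube} and \eqref{eq:edge}, attaching to $v$ such a piece of degree $k$ multiplies the contribution by $(-1)^{k-1}a/k$. The sum over all ways of attaching pieces of total class $s_iE_i$ is therefore
$$[t^{s_i}]\exp\big(a\log(1+t)\big)=\binom a{s_i}.$$
We absorb these pieces into $v$, which becomes an elliptic floor of class $d_v=aE+\sum s_iE_i$. Then $m_{v,i}=a-s_i$ and $\dv(v)=d_v\cdot E$.

What remains is a floor diagram of class $d$ and genus $g$, with the data (1) and (2) of Definition \ref{def:mark}. Conversely, these data determine the splitting of the curve, apart from the pieces just absorbed. By Lemmas \ref{lem:blow} and \ref{lem:tube} and Theorem \ref{thm:rat}, each floor contributes $\mu(v)\theta_v$, where $\theta_v$ is the class of Abel's relation at $v$.

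Let $M$ be the number of floors. There are $M-1+b_1(\D)+|\beta|$ non-fixed edges, and $b_1(\D)-1+|\beta|$ of them contain a point of $\x^\circ$. So there are $M$ loose edges. We have to intersect the classes $\theta_v$ on the space $E^M$ of their positions. The result is the degree of the endomorphism of $E^M$ given by the weighted incidence matrix of floors and loose edges. This degree is the square of the determinant.

The unweighted incidence matrix has determinant $\pm1$ if condition (3) of Definition \ref{def:mark} holds, and $0$ otherwise. So the intersection number is $\prod_{e\text{ loose}}w(e)^2$ in the first case and $0$ in the second. Multiplying by \eqref{eq:edge} gives the edge factors of $\mu(\D)$, including $I^\beta$. Dividing by $\prod\beta_i!$ forgets the labels of the non-fixed ends, and the symmetry factor in Li's formula becomes $1/|\Aut(\D)|$. This proves Theorem \ref{thm:main}, given Theorem \ref{thm:rat}.

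\subsection{From the cubic to a line}
It is enough to prove Theorem \ref{thm:rat} for $f=e_{m_1}\cdots e_{m_n}$, with $m_i\ge1$ and $\sum m_i=3b$. In particular $n\le 3b$. Put $d=bD-\sum m_iE_i$. The space of unpointed stable maps of genus $0$ and class $d$ has virtual dimension $-1$.

Let $Y$ be the blow-up of $\CP^2$ at $n$ distinct points of a line $L$. Let $\C^*$ act on $Y$, fixing $L$ pointwise and with weight $z$ on its normal bundle. The equivariant invariant of $Y$ in genus $0$ and class $d$, without insertions, has the form $\Lambda z$ with $\Lambda\in\Q$.

\begin{prop}\label{prop:line}
We have $\Lambda=b^2R_b(e_\m)$.
\end{prop}
\begin{proof}
Let $\mathcal U\subset(\CP^2)^n$ be the space of $n$-tuples of distinct points. It carries the $SL_3$-equivariant family of blow-ups. Pushing the virtual class of the relative space of stable maps forward to $\mathcal U$ gives an equivariant divisor class $\Theta$. The group $SL_3$ has no non-trivial character, so
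$$\Theta=\sum_i\kappa_iH_i,\qquad\kappa_i\in\Q,$$
where $H_i$ is the class of $\mathcal O(1)$ on the $i$-th factor, with its unique linearization. Virtual classes are compatible with base change, and we evaluate $\Theta$ in two ways.

First restrict to the collinear configuration, lifting $\C^*$ to $SL_3$ by a finite cover. The tangent weights of $\CP^2$ at a point of $L$ are $0$ and $z$. So $3H_i$ restricts to $z$, and $\Lambda=\frac13\sum\kappa_i$.

Next choose distinct points $P_1,\dots,P_n\in E$, and restrict to the complete curve
$$B=\{(P_1+t,\dots,P_n+t)\ :\ t\in E\}\subset\mathcal U .$$
We get $\Theta\cdot B=3\sum\kappa_i=9\Lambda$. This number is the Gromov--Witten invariant in class $d$ of the threefold formed by the blow-ups over $B$. Apply the degeneration of Lemma \ref{lem:blow} to all fibers of this threefold at once.

The pieces in the ruled component lie in fibers of the ruling. Since $d\cdot E=0$, none of them meets the outer section. So they are all covers of the curves $F-E_i$, and as before only those with one end contribute. We obtain the same sum as in Lemma \ref{lem:blow}, with $\w$ empty, except that the class $\theta_{(k_1,\dots,k_s)}$ of the plane curve is now integrated over $B$. As $t$ varies, all the ends are translated by $t$. So this integral is the degree of the multiplication by $k_1+\dots+k_s=3b$ on $E$. Hence $\Theta\cdot B=9b^2R_b(e_\m)$.
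\end{proof}

\subsection{Equivariant invariants of Hirzebruch surfaces}\label{sec:hirz}
Let $S$ be a projective surface with a $\C^*$-action, and let $\partial$ be a disjoint union of smooth rational curves fixed pointwise. An end is \emph{fixed} if it carries the class of a point of $\partial$, and \emph{free} if it carries the class $1$. The \emph{index} of an invariant of $(S,\partial)$ of genus $g$ and class $\delta$, with $\varphi$ free ends and $\varepsilon$ point conditions, is
$$-(K_S+\partial)\cdot\delta+g-1+\varphi-\varepsilon .$$
The equivariant invariant lies in $\Q[z]$, and is homogeneous of degree minus the index. So it vanishes in positive index, and equals the ordinary invariant in index $0$. From now on we set $z=1$.

For $k\in\Z$, let $\F_k$ be the ruled surface over $\CP^1$ with fiber $F$ and disjoint sections $B_-$ and $B_+$ of self-intersections $-k$ and $k$. Let $\C^*$ act on the fibers, with weight $z$ on the normal bundle of $B_-$. Form the exponential generating series of the invariants of $(\F_k,B_+)$ without point conditions, with the following variables:
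\begin{itemize}
\item $\hbar^{g-1}Q^a$ for genus $g$ and degree $a$ over $\CP^1$;
\item $\xi_w$ for a fixed end of weight $w$, and $\eta_w$ for a free one.
\end{itemize}
Let $C_k$ be the exponential of this series. If the ends have total weight $W$, the index is $(2-k)a+W+g-1+\varphi$. For $k\le0$ it is positive, except for a simple fiber with a fixed end. Hence
\begin{equation}\label{eq:triv}
C_k=\exp(\xi_1/\hbar)\qquad\text{for }k\le0 .
\end{equation}

Consider next $(\F_k,B_-\cup B_+)$ with $\varepsilon\le1$. The index is $2a+g-1+\varphi-\varepsilon$. When $a=0$ there are at least two ends, and the curve lies in a fiber, so it can satisfy at most one condition. It follows that all non-zero invariants have index $0$ and genus $0$. They are the classical ones \cite[Section 2.4]{Br}, \cite{CP}:
\begin{itemize}
\item $\frac1w$ for a cover of a fiber with one fixed and one free end, both of weight $w$;
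\item $1$ for such a cover with two free ends and a point condition;
\item $1$ for a section with all ends fixed and a point condition.
\end{itemize}
In Li's formula a fixed end is glued to a free end, with a factor $\hbar w$. So gluing along $B_+$ a copy of this surface with one point condition amounts to applying the operator $A+QV_k(0)$, where
$$A=\sum_ww\,\eta_w\partial_{\xi_w},$$
$$V_k(h)=\frac1\hbar[x^0]\ x^k\exp\Big(\sum_w(\xi_w-hw\eta_w)x^{-w}\Big)\exp\Big(\hbar\sum_wwx^w(\partial_{\eta_w}+hw\partial_{\xi_w})\Big).$$
One checks on the operators $\xi_w$ and $\partial_{\eta_w}$ that $V_k(h)=e^{-hA}V_k(0)e^{hA}$. The operator $V_k(h)$ shifts the total weight by $k$, and its matrix entries are polynomials in $h$. We may therefore define
$$U_k(\tau)=\sum_{a\ge0}Q^a\int_{0<h_1<\dots<h_a<\tau}e^{-h_1-\dots-h_a}\,V_k(h_a)\cdots V_k(h_1)\,dh,\qquad U_k=U_k(\infty).$$
The inverse $U_k^{-1}$ is given by the same formula, with $(-Q)^a$ in place of $Q^a$ and with domain $h_1>\dots>h_a>0$.

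\begin{prop}\label{prop:poly}
Every coefficient of $\log(U_kC_k)$ is a polynomial function of $k\in\Z$. For a term of genus $0$ and degree $a\ge1$ with $\varphi$ free ends, this polynomial has degree at most $2a-2+\varphi$.
\end{prop}
\begin{proof}
We use relative virtual localization \cite{GV}. A fixed map consists of stable maps to $B_-$, totally ramified covers of fibers, and possibly a map to the expansion of the target along $B_+$, called the rubber. Let $a_-\le a$ be the total degree of the maps to $B_-$. Define $C_k^-$ like $C_k$, keeping only the fixed loci with $a_-=a$.

\medskip\noindent\emph{Step 1: $U_kC_k=C_k^-$.}
Let $P_\pm$ be the equivariant class of a point of $B_\pm$. Restricting to the two sections shows that $P_-=P_++z[F]$. Define $\Phi(\tau)$ like $C_k$, with any number $s$ of insertions of $P_-$, weighted by $\tau^s/s!$. The derivative $\Phi'$ has one more insertion of $P_-$, which we split into $P_+$ and $[F]$.

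By the divisor equation, the insertion of $[F]$ gives $Q\partial_Q\Phi$. For $P_+$, degenerate to the normal cone of $B_+$. The point on $B_+$ goes to the new component, while those on $B_-$ stay in the old one. Thus
$$\Phi'=\big(A+QV_k(0)+Q\partial_Q\big)\Phi .$$
Let $\Psi(\tau)$ be obtained from $e^{-\tau A}\Phi(\tau)$ by substituting $Qe^{-\tau}$ for $Q$. Then $\Psi'=Qe^{-\tau}V_k(\tau)\Psi$ and $\Psi(0)=C_k$. So $\Psi(\tau)=U_k(\tau)C_k$, which tends to $U_kC_k$ coefficientwise as $\tau\to\infty$.

Now compute $\Phi$ by localization. The insertions lie on the stable maps to $B_-$, where $P_-$ restricts to a divisor class of degree $1$. The divisor equation with descendants shows that each type of fixed locus contributes $e^{a_-\tau}$ times a polynomial in $\tau$. After the substitution this exponential becomes $e^{-(a-a_-)\tau}$.

Since $A$ is locally nilpotent, each coefficient of $\Psi$ is a finite sum $\sum_{i\ge0}e^{-i\tau}\pi_i(\tau)$ with polynomials $\pi_i$. Here $\pi_0(0)$ is the corresponding coefficient of $C_k^-$. The sum has a limit as $\tau\to\infty$, so $\pi_0$ is constant and equal to that limit.

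\medskip\noindent\emph{Step 2: dependence on $k$.}
Fix $a$, $g$ and the ends. The fixed loci with $a_-=a$ are indexed by finitely many graphs, which do not depend on $k$. Let $H$ be the class of a point of $\CP^1$. The integer $k$ enters the localization formula in three places.

First, each stable map $u$ to $B_-$ contributes the total Chern class of $-R\pi_*u^*\mathcal O(-k)$, where $\pi$ is the universal curve. In the $K$-theory of $\CP^1$ we have $[\mathcal O(-k)]=k[\mathcal O(-1)]+(1-k)[\mathcal O]$. So the part of codimension $i$ of this class is a polynomial in $k$ of degree at most $i$.

Second, the covers of fibers and their nodes contribute rational expressions in cotangent classes and in pull-backs of $H$ and $1-kH$. They are polynomial in $kH$, since $H^2=0$.

Third, each connected component of the rubber map lies over a point of $\CP^1$. With $s$ components, the rubber space is a fiber bundle over $(\CP^1)^s$ whose fiber does not depend on $k$. It is associated with the $s$ pull-backs of $\mathcal O(k)$, where $(\C^*)^s$ rescales the components separately; compare \cite[Section 1.2]{MP}. Its virtual class and tautological classes come from equivariant classes on the fiber, together with a Hodge factor which does not depend on $k$. Integration along the fiber therefore gives a polynomial in the pull-backs of $H$ and $kH$, with coefficients independent of $k$. This proves the first assertion.

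Suppose now that $g=0$. For a stable map to $B_-$ of degree $a'\ge1$, the first factor is pulled back from $\overline M_{0,0}(\CP^1,a')$, which has dimension $2a'-2$. These maps together account for a degree at most $2a-2$ in $k$. Each connected component of the rest of the curve lies in one fiber and carries an end. It involves $k$ only through a single pull-back of $kH$. It thus adds at most $1$ to the degree, and adds nothing if it carries a fixed end, because the integrand then already contains that pull-back of $H$. This gives the bound $2a-2+\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rat}}
Let $L$ now denote the strict transform of the line in $Y$, and put $k=-L^2=n-1$. Degenerate $Y$ equivariantly into $Y\cup\F_k$, with $L$ glued to $B_+$. We have $-(K_Y+L)=2D$. So a piece in $Y$ of non-positive index has class $wE_i$ for some $w$ and $i$. It cannot have a fixed end, hence it has genus $0$ and one free end. By \eqref{eq:cover} and Li's formula, $\Lambda$ is the coefficient of $\hbar^{-1}Q^bt^\m$ in $\log C_k$ after the substitution
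\begin{equation}\label{eq:subs}
\eta_w\mapsto0,\qquad\xi_w\mapsto\sum_{i=1}^n\frac{(-1)^{w-1}}wt_i^{-w},\qquad Q\mapsto Q\,t_1\cdots t_n .
\end{equation}

For $N\in\Z$, let $\Lambda(N)$ be the same coefficient for the series
$$U_k^{-1}\big(U_{k-N}\,C_{k-N}\big)$$
in place of $C_k$. Then $\Lambda(0)=\Lambda$. Each coefficient of this series involves finitely many coefficients of $U_{k-N}C_{k-N}$. So $\Lambda(N)$ is a polynomial in $N$, by Proposition \ref{prop:poly}.

To bound its degree, expand $U_k^{-1}$. Then $\Lambda(N)$ becomes a sum over trees, whose vertices are factors $V_k$ and genus $0$ terms of $\log(U_{k-N}C_{k-N})$. The only term of degree $0$ is $\xi_1/\hbar$, which does not depend on $N$; we delete the corresponding leaves. Suppose that a tree has $s\ge1$ other such terms, of degrees $a_i$ and with $\varphi_i$ free ends. It has $b-\sum a_i+s-1$ edges. Since $\eta=0$, each free end lies on an edge, and these edges are distinct. The degree in $N$ is therefore at most
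$$\sum_i(2a_i-2+\varphi_i)\le\sum_ia_i-s+b-1\le2b-2 .$$

Finally let $N\ge3b$. Then $k-N\le0$, so $C_{k-N}=\exp(\xi_1/\hbar)$ by \eqref{eq:triv}. The term in $Q^b$ of $U_k^{-1}U_{k-N}$ is
$$\sum_{j=0}^b(-1)^{b-j}\int_{\Delta_{b,j}}e^{-\sum h_v}\,V_k(h_b)\cdots V_k(h_{j+1})\,V_{k-N}(h_j)\cdots V_{k-N}(h_1)\,dh .$$
Apply it to $\exp(\xi_1/\hbar)$, move all derivatives to the right, and substitute \eqref{eq:subs}. Up to the common factor $\exp(\xi_1/\hbar)$, the integrand becomes the constant term in $x_1,\dots,x_b$ of
$$\frac{\hbar^{-b}}{(x_1\cdots x_j)^N}\prod_{v=1}^b\Big(\frac{e^{h_v(x_v-1)}}{x_v}\prod_{i=1}^n(1+t_ix_v)\Big)\prod_{v<v'}\exp\Big(\hbar\,(h_{v'}-h_v)\sum_{w\ge1}w^2\Big(\frac{x_{v'}}{x_v}\Big)^{w}\Big).$$

Expand $e^{h_vx_v}$ as $\sum_{\nu_v}(h_vx_v)^{\nu_v}/\nu_v!$, and expand the last product as a sum over weighted graphs on $\{1,\dots,b\}$. A product of two domains $\Delta_{b,j}$ is tiled by the domains obtained by shuffling the vertices on each side of the fold. Taking the logarithm therefore retains the connected graphs. The power $\hbar^{-1}$ selects the trees. The coefficient of $t^\m$ in $\prod_{i,v}(1+t_ix_v)$ is $e_\m(x_1,\dots,x_b)$, and the constant term in $x$ extracts from it the coefficient of $x^{c(T,N)}$. Hence $\Lambda(N)=S_N(e_\m)$ for $N\ge3b$.

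By Proposition \ref{prop:line} we have $\Lambda(0)=b^2R_b(e_\m)$, which proves the first statement of Theorem \ref{thm:rat}. The finite difference of order $2b-1$ and step $3b$ of $\Lambda(N)$ vanishes. Comparing with \eqref{eq:rho} gives $R_b=\rho_b$. \qed

\section{Concluding remarks}\label{sec:conc}

\subsection{Curves with few contact points}
Theorem \ref{thm:main} also holds in the cases excluded from Proposition \ref{prop:enum}, but the count may then be virtual. The value $\frac{135}4$ in Example \ref{ex:rho} shows that some exclusion is necessary. When $d\cdot E=1$ and $g=0$, the invariant counts rational curves with multiplicities. We do not prove that these multiplicities are all equal to $1$.

\subsection{Real curves}
The rational floors are counted by localization and are not exhibited. Our configurations are therefore not effective in the sense of \cite{Br}, and they do not give Welschinger invariants. An analogue of \cite[Theorem 3.12]{Br} for a real cubic would require a real version of Theorem \ref{thm:rat}.

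\subsection{Curves of higher degree}
When $E$ has degree at least $4$, the class $K+E$ is positive. The dimension count no longer excludes pieces of positive genus in the plane. There are also no translations of $E$ to use in Proposition \ref{prop:line}. We do not know a floor diagram formula in that case.

\end{document}
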